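# The hydrodynamic limit of the kinetic Vicsek model: a proof for constant alignment rate and a counterexample for variable rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degond and Motsch formally derived self-organized hydrodynamics from the kinetic Vicsek equation. The existing rigorous results prescribe the flux of the kinetic solution, which makes the equation linear. We prove the limit for the nonlinear equation with constant alignment rate. The result holds for every noise intensity, for local and nonlocal interactions, and for all smooth data with nonvanishing flux. It holds as long as the hydrodynamic solution is smooth, with the optimal rate. For angle-dependent alignment rates we give a spectral criterion for the limit, and we show that the limit can fail.

## 1. Introduction

Let $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $\omega\in\mathbb S^2$. Fix a noise intensity $d>0$ and a positive alignment rate $\nu\in C^\infty([-1,1])$, and let $\sigma'=\nu$. Let $K$ be a rotation-invariant probability measure on $\mathbb R^3$ with finite moments of all orders. The model of [DM] is

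$$\varepsilon(\partial_t+\omega\cdot\nabla_x)f=Q(f,J^\varepsilon[f]),\qquad Q(f,J)=d\Delta_\omega f-\nabla_\omega\cdot(fF(J)),\tag{1}$$

where

$$F(J)=\nabla_\omega\,\sigma\!\Big(\omega\cdot\frac J{|J|}\Big),\qquad j[f]=\int\omega f\,d\omega,\qquad J^\varepsilon[f](x)=\int j[f](x-\varepsilon y)\,K(dy).$$

The choice $K=\delta_0$ gives the local model. By a solution we mean $f\in C_tH^m_xL^2_\omega\cap L^2_tH^m_xH^1_\omega$, with $m\ge2$, whose flux $J^\varepsilon[f]$ vanishes nowhere.

Write $Q(f)=Q(f,j[f])$. Its equilibria are $\rho M_\Omega$, where $\Omega\in\mathbb S^2$ and $M_\Omega\propto e^{\sigma(\omega\cdot\Omega)/d}$ has mass one. The main theorem of [DM] is the formal statement that $f^\varepsilon\to\rho M_\Omega$, where

$$\partial_t\rho+c_1\nabla\cdot(\rho\Omega)=0,\qquad \rho(\partial_t\Omega+c_2\Omega\cdot\nabla\Omega)+\lambda(I-\Omega\otimes\Omega)\nabla\rho=0.\tag{2}$$

The coefficients are recalled in (4).

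### Previous results

Local existence for (2) is proved in [DLMP]. The strongest convergence results I know are those of Jiang, Xiong and Zhang [JXZ] and, with fluid coupling, Jiang, Luo and Zhang [JLZ]. They treat constant $\nu$ and well-prepared data, within the class of solutions satisfying

$$j[f^\varepsilon]=j[\rho M_\Omega]\quad\text{for all }t,x.\tag{3}$$

As [JXZ] note, this restriction makes the kinetic equation linear. Equation (1) does not preserve it; see Remark 6.1.

Without (3), there is a local Cauchy theory at fixed $\varepsilon$ [BDM], and the spatially homogeneous equation is known to converge to equilibrium [FKM]. Spatially inhomogeneous stability is known for related models. Examples are the isotropic state of the non-normalized model [BF] and a BGK model up to slightly beyond its bifurcation [MSW].

### New results

Given $f^{in}$, let $\Phi(s,x,\omega)$ solve the homogeneous equation $\partial_s\Phi=Q(\Phi)$, $\Phi(0)=f^{in}$, with $x$ as a parameter.

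**Theorem 1.** *Let $\nu$ be constant, and let $d$ and $K$ be arbitrary. Let $f^{in}\in C^\infty(\mathbb T^3\times\mathbb S^2)$ be nonnegative, with $j[f^{in}]$ nowhere zero.*

*(a) As $s\to\infty$, $\Phi(s)$ converges exponentially, with all derivatives, to a smooth local equilibrium $\Phi_\infty=\rho^{in}M_{\Omega^{in}}$.*

*(b) Let $(\rho,\Omega)$ be a smooth solution of (2) on any interval $[0,T]$, with data $(\rho^{in},\Omega^{in})$. Let $m\ge2$. For all small $\varepsilon$, equation (1) has a unique solution $f^\varepsilon\geq 0$ on $[0,T]$ with datum $f^{in}$. It satisfies $|J^\varepsilon[f^\varepsilon]|\ge c>0$ and*

$$\sup_{0\le t\le T}\big\|f^\varepsilon(t)-\rho M_\Omega(t)-\big(\Phi(t/\varepsilon)-\Phi_\infty\big)\big\|_{H^m_xL^2_\omega}\le C\varepsilon,$$

*with $c$ and $C$ independent of $\varepsilon$.*

The rate is optimal, and the proof gives an asymptotic expansion to every order.

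For general $\nu$, call a smooth $f^{in}\ge0$ *admissible* if, for each $x$, the solution $\Phi(\cdot,x)$ is global, has nonzero flux, and has an equilibrium as an $L^2$ limit point. Smooth positive local equilibria are admissible.

**Theorem 2.** *If $(\nu,d,K)$ satisfies the spectral condition (S) of Section 2, then (a) and (b) hold for every admissible datum. For each $d$ and $K$, condition (S) holds on a $C^1$-open set of rates $\nu$ that contains all positive constants.*

Some condition on $\nu$ is necessary.

**Theorem 3.** *Let $K=\delta_0$ and $d>0$. There are a smooth $\nu>0$ and a smooth solution $(\rho,\Omega)$ of (2), with $\rho>0$, that have the following property. On no interval $(0,T)$ does a sequence of solutions of (1), with datum $\rho M_\Omega|_{t=0}$ and $\varepsilon\to0$, converge to $\rho M_\Omega$ in distributions.*

The difficulty is that the linearized collision operator is not dissipative in the natural weighted $L^2$ norm. A direct energy estimate therefore gives only $e^{Ct/\varepsilon}$. The main new step, in Section 3, proves spectral stability at every wave number and every noise intensity.

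The remaining steps adapt classical ideas. These are frequency-dependent symmetrizers [Me, LS], compensating matrices [SK], the wave-packet proof of Gårding's inequality [CF], truncated Hilbert expansions [Ca], and the subcharacteristic condition [Liu].

## 2. The linearized operator

Take $\Omega=e_3$, $\mu=\omega_3$ and $M=M_{e_3}$. Write $\langle h\rangle=\int hM\,d\omega$. Let $H=L^2(M\,d\omega)$, with inner product $\langle h,h'\rangle=\langle\bar hh'\rangle$ and norm $\|\cdot\|$. Put

$$Ah=-dM^{-1}\nabla_\omega\cdot(M\nabla_\omega h),\qquad\text{so that}\qquad A\omega_i=(2d+\nu\mu)\omega_i\quad(i=1,2).$$

The generalized collision invariants of [DM] are $\psi_i=A^{-1}\omega_i$, $i=1,2$. By symmetry and the maximum principle on a hemisphere, $\psi_i$ is $\omega_i$ times a positive function of $\mu$. The coefficients in (2) are

$$c_1=\langle\mu\rangle=\frac{\langle\nu\omega_1^2\rangle}d,\qquad c_2=\frac{\langle\mu\nu\omega_1\psi_1\rangle}{\langle\nu\omega_1\psi_1\rangle},\qquad\lambda=\frac{d\langle\omega_1\psi_1\rangle}{\langle\nu\omega_1\psi_1\rangle}.\tag{4}$$

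The second expression for $c_1$ follows from $\langle A\mu\rangle=0$.

Linearize (1) at a constant state $\rho M$, with perturbation $Mh\,e^{ik\cdot x/\varepsilon}$. This gives $\varepsilon\partial_th+L(k)h=0$, where

$$L(k)h=ik\cdot\omega\,h+A\Big(h-\frac{\hat K(k)}{dc_1}\sum_{i=1}^2\nu\omega_i\langle\omega_ih\rangle\Big).$$

Here $\hat K$ is real and even, with bounded derivatives, and $|\hat K|\le\hat K(0)=1$. Each $L(k)$ is a bounded perturbation of $A$. Hence it has compact resolvent, and $-L(k)$ generates an analytic semigroup.

The kernel of $L(0)$ is spanned by $1,\nu\omega_1,\nu\omega_2$. The kernel of its adjoint is spanned by $1,\psi_1,\psi_2$ (compare [ABCD]). The pairing between these kernels is nondegenerate, so $0$ is a semisimple triple eigenvalue. Define

$$\ell_0h=\Big(\sqrt\lambda\,\langle h\rangle,\ \frac{d\sqrt{c_1}\,\langle\psi_1h\rangle}{\langle\nu\omega_1\psi_1\rangle},\ \frac{d\sqrt{c_1}\,\langle\psi_2h\rangle}{\langle\nu\omega_1\psi_1\rangle}\Big).$$

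For $h\in\ker L(0)$, formulas (4) give

$$\ell_0(k\cdot\omega\,h)=\mathcal A(k)\ell_0h,\qquad\mathcal A(k)=\begin{pmatrix}c_1k_3&\sqrt{c_1\lambda}\,k_\perp^T\\ \sqrt{c_1\lambda}\,k_\perp&c_2k_3I_2\end{pmatrix},\tag{5}$$

where $k_\perp=(k_1,k_2)$. This is the symmetrized symbol of (2).

For small $k$, let $P(k)$ be the spectral projection onto the three eigenvalues near $0$, and put $\ell(k)=\ell_0P(k)$. Then $\ell L=B\ell$ for a smooth $3\times3$ matrix $B(k)$. Differentiating this identity at $k=0$ and using (5) gives

$$B(k)=i\mathcal A(k)+B_2(k)+O(|k|^3),$$

with $B_2$ quadratic.

Fix a unit vector $\hat k$. If $\hat k_\perp\ne0$, the eigenvalues $\gamma_j$ of $\mathcal A(\hat k)$ are distinct. If $\hat k_\perp=0$, then $B(s\hat k)$ is diagonal by $O(2)$ symmetry. In both cases the small eigenvalues of $L(s\hat k)$ are

$$z_j=is\gamma_j+s^2B_2(\hat k)_{jj}+O(s^3),\tag{6}$$

where the entries are taken in an orthonormal eigenbasis of $\mathcal A(\hat k)$.

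**Condition (S).**

- **(S1)** Apart from the eigenvalue $0$ of $L(0)$, all eigenvalues of $L(k)$, $k\in\mathbb R^3$, have positive real part.
- **(S2)** $\operatorname{Re}B_2(\hat k)_{jj}>0$ for all $\hat k$ and $j$.

## 3. Spectral stability for constant rate

**Proposition 3.1.** *If $\nu$ is constant, then (S) holds for all $d$ and $K$.*

Rescaling $d$, $k$ and $K$, we assume $\nu=1$. Put $\kappa=1/d$, so that $M\propto e^{\kappa\mu}$. Let $N=\operatorname{span}\{1,\omega_1,\omega_2\}$. Equip $X=H^1(\mathbb S^2)\cap N^\perp$ with

$$(r,r')=\langle r,Ar'\rangle,\qquad|r|^2=(r,r).$$

Let $X_l$ consist of the elements of $X$ with azimuthal dependence $\cos l\phi$ or $\sin l\phi$, and their linear combinations. These sectors are orthogonal for both inner products.

### 3.1. Coercivity

We use a one-dimensional criterion of Chen–Wang type [CW].

**Lemma 3.2.** *Let $a,\varpi,\beta$ be smooth and positive on $(-1,1)$, with $\varpi$ integrable. Suppose that $E=a\varpi\beta$ is continuous on $[-1,1]$ and that $D=-E'/\varpi$ satisfies $D'\ge\gamma\beta$ for a constant $\gamma>0$. Then*
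$$\int a|\varphi'|^2\varpi\ge\gamma\int|\varphi|^2\varpi\qquad\text{whenever}\quad\int\varphi\varpi=0.$$

*Proof.* Normalize $\int\varpi=1$. For $x<y$, Cauchy–Schwarz gives
$$|\varphi(y)-\varphi(x)|^2\le(D(y)-D(x))\int_x^y|\varphi'|^2/D'.$$
Since $E(\pm1)\ge0$, we also have
$$\iint_{x<z<y}(D(y)-D(x))\varpi(x)\varpi(y)\,dx\,dy\le E(z).$$
Hence the variance of $\varphi$ is at most $\int|\varphi'|^2E/D'$. ∎

**Lemma 3.3.** *In the sense of quadratic forms, $A\ge l$ on all functions of azimuthal order $l\ge1$, and $A\ge1$ on $X_0$. On $X_1$,*

$$A\ge1-\mu,\qquad A\ge2+\mu,\qquad A\ge\max(3/2,\,4/\kappa).\tag{7}$$

*Proof.* It suffices to treat smooth real functions. Let $f(\mu)$ be the profile of such a function of order $l\ge1$, so that $f(\pm1)=0$. Up to normalization, the form of $\kappa A$ is
$$\int\Big[(1-\mu^2)f'^2+\frac{l^2f^2}{1-\mu^2}\Big]e^{\kappa\mu}d\mu.$$
For any smooth $y(\mu)$, integration by parts rewrites it as

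$$\int\frac{((1-\mu^2)f'+yf)^2}{1-\mu^2}e^{\kappa\mu}d\mu+\int\Big(y'+\kappa y+\frac{l^2-y^2}{1-\mu^2}\Big)f^2e^{\kappa\mu}d\mu.\tag{8}$$

The choice $y=l$ gives $A\ge l$.

Let $l=1$. For $y=\frac\kappa2(1-\mu^2)$, the last bracket equals
$$\frac1{1-\mu^2}+\frac{\kappa^2}4(1-\mu^2)-\kappa\mu\ge\kappa(1-\mu).$$
For $y=\mu+\frac\kappa2(1-\mu^2)$, it equals $2-\kappa\mu+\frac{\kappa^2}4(1-\mu^2)$. Thus $A\ge1-\mu$ and $\kappa A\ge2-\kappa\mu$.

The following triples satisfy the hypotheses of Lemma 3.2.

| $a$ | $\varpi$ | $\beta$ | $D'/\beta$ |
|---|---|---|---|
| $1-\mu^2$ | $e^{\kappa\mu}$ | $e^{-\kappa\mu/2}(1-\mu^2)^{-1/2}$ | $\frac1{1-\mu^2}+\frac{\kappa^2}4(1-\mu^2)\ge\kappa$ |
| $1-\mu$ | $(1-\mu)e^{\kappa\mu}$ | $1$ | $\kappa$ |
| $1-\mu^2$ | $(1-\mu^2)e^{\kappa\mu}$ | $e^{-\kappa\mu/3}$ | $4+\frac{2\kappa^2}9(1-\mu^2)\ge4$ |

The first row gives $A\ge1$ on $X_0$.

On $X_1$ we have $\int f\sqrt{1-\mu^2}\,e^{\kappa\mu}d\mu=0$. Take $y=1$ in (8) and write $f=\varphi\sqrt{(1-\mu)/(1+\mu)}$. By the second row, the first integral is at least $\kappa\int(1+\mu)f^2e^{\kappa\mu}$. Hence $A\ge2+\mu$.

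Next take $y=\mu$ and $f=\varphi\sqrt{1-\mu^2}$. The third row gives $\kappa A\ge6+\kappa\mu$. Averaging the four inequalities in pairs gives the last bound in (7). ∎

Define $G:H\to X$ by $(r,G\varphi)=\langle r,\varphi\rangle$ for all $r\in X$. The operator $G$ vanishes on $N$, preserves the sectors, and maps real functions to real functions.

Let $e$ be either $\omega_1/\|\omega_1\|$ or $\omega_2/\|\omega_2\|$. Let $\varphi_2$ be the part of $\omega_1e$ of azimuthal order two. Put

$$u=G(\mu e)\in X_1,\qquad v=G\varphi_2\in X_2.$$

Both are nonzero.

**Lemma 3.4.** *We have $|u|^2\le\frac2{15}$ and $|v|^2\ge\frac23|u|^2$.*

*Proof.* Let $Z_p(\kappa)=\int_{-1}^1(1-\mu^2)^pe^{\kappa\mu}d\mu$ and $\xi=\kappa Z_2'/Z_2>0$. Integration by parts gives $4Z_1'=\kappa Z_2$ and $\kappa Z_2'=4Z_1-5Z_2$. Therefore

$$\kappa\xi'=\kappa^2-\xi(\xi+5),\qquad \mathsf v:=\langle\mu^2e^2\rangle-\langle\mu e^2\rangle^2=\frac{\xi+1}{\xi+5}-\frac{\kappa^2}{(\xi+5)^2}.$$

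We claim that

$$\kappa^2>\Psi(\xi):=\frac{\xi(\xi+4)(\xi+5)}{\xi+3}=\xi^2+6\xi+2-\frac6{\xi+3}.$$

This holds for small $\kappa$, because $\xi\sim\kappa^2/7$. At a first point of equality we would have $\kappa\xi'=\Psi/(\xi+4)$. Since $\Psi'<2\xi+8$, this gives
$$\kappa\frac d{d\kappa}\big(\kappa^2-\Psi(\xi)\big)=\Psi\Big(2-\frac{\Psi'}{\xi+4}\Big)>0,$$
which is impossible. The claim follows, and it yields
$$\mathsf v\le\frac3{(\xi+3)(\xi+5)}\le\frac15.$$

By (7), $|u|^2\le\mathsf v\min(2/3,\kappa/4)$. This proves the first assertion.

Next, $A\varphi_2=(6d+2\mu)\varphi_2$ and $\|\varphi_2\|^2=Z_2/(4Z_1)=1/(\xi+5)$. Hence

$$|v|^2\ge\frac{\|\varphi_2\|^4}{|\varphi_2|^2}=\frac\kappa{2(\xi+3)(\xi+5)}\ge\frac{\kappa\mathsf v}6\ge\frac23|u|^2.\qquad∎$$

### 3.2. The key inequality

By rotation and complex conjugation, it suffices to treat $\hat k=(S,0,C)$ with $S,C\ge0$ and $S^2+C^2=1$. The letters $S$ and $C$ keep this meaning until the end of Section 3.

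For $\tau\in\mathbb R$, put $V=\tau+\hat k\cdot\omega$ and $Wr=G(Vr)$. The operator $W$ is real and self-adjoint on $X$. Set

$$\hat u=\frac u{|u|},\qquad\hat v=\frac v{|v|},\qquad\chi=C\hat u+S\hat v,\qquad\Gamma=\frac{8+2C^2}5.$$

Then $|\chi|=1$. Orthogonality of the sectors and Lemma 3.4 give, for every $\varrho\in\mathbb C$,

$$\big(\chi,G(V(\varrho+e))\big)=C^2|u|+S^2|v|\ge\tfrac12\Gamma|u|.\tag{9}$$

**Lemma 3.5.** *Let $a=(\chi,W\hat u)$, $p=|W\hat u|$ and $q=|W\chi|$. Then $p\le\frac65\max(1,|\tau|)$. If $|\tau|\le\frac65$, then*

$$a+\max(p,q)<\Gamma.$$

*Proof.* Write $W=W_0+SW_1$, where $W_0r=G((\tau+C\mu)r)$ and $W_1r=G(\omega_1r)$. The operator $W_0$ preserves each $X_l$. Let $w_l$ be any upper bound for its norm there.

Multiplication by $\omega_1$ shifts the azimuthal order by $\pm1$. Each shift has norm at most $1/2$ in $H$, except between orders $0$ and $1$, where the bound is $1/\sqrt2$. Lemma 3.3 gives $A\ge1,\frac32,2,3$ on $X_0,\dots,X_3$. So the blocks $X_1\to X_0$, $X_1\leftrightarrow X_2$ and $X_2\to X_3$ of $W_1$ have norms at most
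$$1/\sqrt3,\qquad b:=1/\sqrt{12}<0.29,\qquad1/\sqrt{24}.$$
Consequently

$$\begin{aligned}a&\le C(\hat u,W_0\hat u)+bS^2,\qquad p^2\le w_1^2+\tfrac5{12}S^2,\\ q^2&\le(Cw_1+bS^2)^2+S^2\big[(w_2+bC)^2+\tfrac13C^2+\tfrac1{24}S^2\big].\end{aligned}\tag{10}$$

We may take $w_2=(|\tau|+C)/2$. To bound $W_0$ on $X_1$, expand affine functions in the basis $1-\mu$, $2+\mu$, discard negative terms, and apply (7). For $t\ge1$ this gives

$$t-C\mu\le\tfrac{2t+C}3A,\qquad t+C\mu\le\max\big(\tfrac{2t-C}3,\tfrac{t+C}3\big)A,\qquad-\tfrac12A\le\mu\le\tfrac13A.\tag{11}$$

With $t=\max(1,|\tau|)$ we may take $w_1=t$. Then $p^2\le\frac{17}{12}t^2$, which proves the first assertion.

*Case $-\frac65\le\tau\le0$.* By (11), $a\le C^2/3+bS^2\le1/3$. We may take $w_1=w_2=w:=0.8+C/3$. Since $4bCS^2\le4/9$,

$$q^2\le w^2+4bwCS^2+S^2\big(\tfrac5{12}C^2+\tfrac18S^2\big)\le w^2+\tfrac49w+0.15\le(w+0.3)^2.$$

Also $p^2\le w^2+\frac5{12}\le(w+0.3)^2$. Hence
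$$a+\max(p,q)\le\tfrac{43}{30}+\tfrac C3<\Gamma.$$

*Case $0\le\tau\le\frac65$.* We may take $w_1=\max(0.8-C/3,\ 0.4+C/3)$ and $w_2=0.6+C/2$. Then

$$a\le\bar a:=Cw_1+bS^2\le\max\big(0.29+0.8C-0.62C^2,\ 0.4C+\tfrac13\big)\le0.55+0.2C^2.$$

Since $p^2\le0.64+\frac5{12}<1.03^2$, we get $a+p<\Gamma$.

We also have $\Gamma-2\bar a\ge\frac12$. Use $C\le C^2+\frac14$ in the cross term of $(0.6+0.79C)^2$. Then (10) gives

$$q^2-\bar a^2\le(1-C^2)(0.64+1.87C^2)<0.8+0.2C^2=\tfrac12\Gamma\le\Gamma(\Gamma-2\bar a).$$

The strict inequality holds because $1.87x^2-1.03x+0.16$ has negative discriminant. Thus $q<\Gamma-\bar a$. ∎

### 3.3. Proof of Proposition 3.1

Let $\Pi$ be the orthogonal projection of $H$ onto $N$. Then $L(0)=A(1-\Pi)$. This operator is triangular on $N\oplus N^\perp$, and its nonzero eigenvalues are at least $1$ by Lemma 3.3.

Let $k=s\hat k$ with $s>0$, put $\theta=\hat K(k)$, and suppose $L(k)h=zh$ with $h\neq0$. We may take $h$ even or odd in $\omega_2$. For the corresponding choice of $e$, the equation reads

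$$(ik\cdot\omega-z)h+A(h-\theta me)=0,\qquad m=\langle e,h\rangle.$$

For $r\in X$ we have $\langle Ae,r\rangle=(u,r)$. So $A(e-u)\in N$, and by symmetry $A(e-u)=\alpha e$. Here
$$\alpha=\langle e-u,A(e-u)\rangle\ge\|e-u\|^2\ge1.$$

Write $h=\varrho+m(e-(1-\theta)u)+r$, with $\varrho\in\mathbb C$ and $r\in X$. The equation becomes
$$(ik\cdot\omega-z)h+(1-\theta)\alpha me+Ar=0.$$
Applying $G$, and separately pairing with $h$, we obtain

$$r=-G\big((ik\cdot\omega-z)h\big),\tag{12}$$

$$\langle h,(z-ik\cdot\omega)h\rangle=(1-\theta)\alpha|m|^2+|r|^2+\theta\bar m(u,r).\tag{13}$$

**Step 1: there are no imaginary eigenvalues.** Suppose $z=-is\tau$, so that $ik\cdot\omega-z=isV$. If $m=0$, then (13) gives $r=0$. The equation then gives $Vh=0$, so $h=0$. We may therefore assume $m=1$, and then $\|h\|\ge1$.

The real part of (13) gives $1-\theta\le|u|^2/4$, so $0<\theta\le1$. It also gives
$$|r|^2+\theta\operatorname{Re}(u,r)\le0.$$
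With $g=G(V(\varrho+e))$, equation (12) reads

$$(1+isW)r=-is\big(g-(1-\theta)Wu\big).\tag{14}$$

The numbers $(u,g)=C|u|^2$ and $(u,Wu)$ are real. Pairing (14) with $u$ therefore gives $\operatorname{Re}(u,r)=\operatorname{Re}(isWu,r)$. For $t\in[0,1]$ put
$$\zeta_t=\theta\big(tu+i(1-t)sWu\big).$$
Then $|r|^2+\operatorname{Re}(\zeta_t,r)\le0$, that is,

$$|r+\tfrac12\zeta_t|\le\tfrac12|\zeta_t|.\tag{15}$$

Taking $t=0$ gives $|r|\le sp|u|$. The imaginary part of (13) now gives
$$|\tau|-1\le p|u|^2\le\tfrac4{25}\max(1,|\tau|).$$
Hence $|\tau|\le\frac{25}{21}<\frac65$.

Since $u$ and $Wu$ are real, $|\zeta_t|^2=\theta^2|u|^2(t^2+(1-t)^2s^2p^2)$. Choose the minimizing $t$, for which $|\zeta_t|=\theta|u|sp/\sqrt{1+s^2p^2}$. By (14), and because $(\chi,g)$ is real,

$$-\operatorname{Im}\big(\chi,(1+isW)(r+\tfrac12\zeta_t)\big)=s(\chi,g)-s(1-\tfrac\theta2)|u|a.$$

By (15), the left side is at most

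$$\tfrac12\sqrt{1+s^2q^2}\,|\zeta_t|\le\tfrac\theta2\,s|u|\max(p,q).$$

Using (9), then $a\le p$ and $\theta\le1$, we conclude that

$$\Gamma\le(2-\theta)a+\theta\max(p,q)\le a+\max(p,q).$$

This contradicts Lemma 3.5.

**Step 2: (S2) holds.** Let $z$ be one of the branches (6), and put $\tau=-\gamma_j$. Then $ik\cdot\omega-z=isV+O(s^2)$ and $1-\theta=O(s^2)$. Normalize $\|h\|=1$. By (12), along a sequence $s\to0$,

$$h\to h_0=\varrho_0+m_0e,\qquad r=-isg+o(s),\qquad g:=G(Vh_0).$$

Pairing (12) with $u$ gives

$$(u,r)=-ismC|u|^2-s^2(Wu,g)+o(s^2).$$

The imaginary part of (13) yields $|\langle h_0,Vh_0\rangle|\le|u|^2$. Hence $|\tau|\le\frac{17}{15}<\frac65$. The real part yields

$$\operatorname{Re}B_2(\hat k)_{jj}\ge|g|^2-\operatorname{Re}\big(\bar m_0(Wu,g)\big)=\big|g-\tfrac12m_0Wu\big|^2-\tfrac14|m_0|^2|u|^2p^2.$$

If $m_0\ne0$, pair with $\chi$ and use (9) and Lemma 3.5:
$$\big|g-\tfrac12m_0Wu\big|\ge\tfrac12|m_0||u|(\Gamma-a)>\tfrac12|m_0||u|p.$$
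If $m_0=0$, then $(1,0,0)$ is an eigenvector of $\mathcal A(\hat k)$. This forces $S=0$, so $g=\varrho_0G\mu\ne0$. In both cases $\operatorname{Re}B_2(\hat k)_{jj}>0$.

**Step 3: conclusion.** The eigenvalues with $\operatorname{Re}z\le0$ are bounded, locally uniformly in $k$. By Step 1, their number, counted with multiplicity, is constant along each ray $\{s\hat k:s>0\}$. By Step 2 and the analysis of $L(0)$, it is zero for small $s$. This proves (S1). ∎

## 4. From spectral stability to a uniform estimate

From now on $\nu$ is general and (S) is assumed. Let $L_\Omega(k)$ be the operator of Section 2 for the direction $\Omega$, and put $\mathcal L(\Omega,k)=M_\Omega L_\Omega(k)M_\Omega^{-1}$. This is a smooth family of operators $H^1\to H^{-1}$, where Sobolev spaces are on $\mathbb S^2$. We write $\operatorname{Re}T=(T+T^*)/2$.

**Proposition 4.1.** *There are self-adjoint operators $\Sigma(\Omega,k)$ on $L^2(\mathbb S^2)$ with the following properties.*

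1. *$\Sigma\ge c>0$, and $\mathfrak a:=\operatorname{Re}(\Sigma\mathcal L)\ge0$ as a form on $H^1$.*
2. *$\Sigma$ and $(1+|k|)\nabla_k\Sigma$ are uniformly bounded on $L^2$ and on $H^{\pm1}$.*
3. *$\mathfrak a$ is $W^{2,\infty}$ in $k$, with values in the operators $H^1\to H^{-1}$.*

*Properties 2 and 3 persist after any number of $\Omega$-derivatives.*

*Proof.* Property 1 is convex in $\Sigma$. It is therefore enough to construct $\Sigma$ for all large $k$ and near each point $(\Omega_0,k_0)$, and to use a finite partition of unity. A symmetrizer $\Sigma'$ on $L^2(M_\Omega d\omega)$ corresponds to $\Sigma g=\Sigma'(g/M_\Omega)$ on $L^2(\mathbb S^2)$. Bounds on $H^{-1}$ follow from bounds on $H^1$ by duality.

*Near $k_0\ne0$.* Let $T=A+T_1$, with $T_1$ bounded, have spectrum in $\{\operatorname{Re}z>0\}$. Set

$$\Sigma_T=\int_0^\infty e^{-tT^*}(A+1)e^{-tT}dt=\tfrac12+\int_0^\infty e^{-tT^*}(1-\operatorname{Re}T_1)e^{-tT}dt.$$

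The first expression gives $2\operatorname{Re}(\Sigma_TT)=A+1$. It also gives $\Sigma_T\ge c$, since $\operatorname{Re}T\le C(A+1)$. The second shows that $\Sigma_T$ is bounded on $L^2$ and $H^1$, since $\|e^{-tT^*}\|_{L^2\to H^1}\le Ct^{-1/2}e^{-ct}$.

The $H^1$-coercivity of $\operatorname{Re}(\Sigma_TT)$ survives small changes of $T$ as an operator $H^1\to H^{-1}$, with $\Sigma_T$ fixed. Taking $T=L_{\Omega_0}(k_0)$ thus gives a constant symmetrizer near $(\Omega_0,k_0)$.

*Near $k_0=0$.* Use a smooth local frame whose third vector is $\Omega$. Then $P$, $\ell$ and $B$, transferred to $\mathcal L$, are smooth in $(\Omega,k)$.

For each $\hat k$ there is a Hermitian matrix $\mathsf s_1$ with
$$\operatorname{Re}\big(B_2(\hat k)+i\mathsf s_1\mathcal A(\hat k)\big)>0.$$
If $\hat k_\perp=0$, take $\mathsf s_1=0$. Otherwise, in the eigenbasis, $\operatorname{Re}(i\mathsf s_1\mathcal A)$ has entries $\frac i2(\mathsf s_1)_{jl}(\gamma_l-\gamma_j)$. We choose these to cancel the off-diagonal part of $\operatorname{Re}B_2$, and apply (S2).

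A partition of unity makes $\mathsf s_1$ smooth in $\hat k$. Then $\mathsf s=I+|k|\mathsf s_1(\hat k)$ satisfies $\operatorname{Re}(\mathsf sB)\ge c|k|^2$ for small $k$.

Let $\Sigma_\perp$ be the constant symmetrizer constructed above for $\mathcal L(\Omega_0,0)+P(\Omega_0,0)$. Put

$$\Sigma=\ell^*\mathsf s\,\ell+(1-P)^*\Sigma_\perp(1-P).$$

Property 1 follows from $\ell\mathcal L=B\ell$ and $(1-P)\mathcal L=(\mathcal L+P)(1-P)$. The matrix $\mathsf s-I$ is homogeneous of degree one in $k$, hence Lipschitz. Since $B$ vanishes at $k=0$, the product $\mathsf sB$ is $W^{2,\infty}$. Both facts persist under $\Omega$-derivatives. This gives properties 2 and 3.

*Large $k$.* Work in $H$, with $\Pi$ the orthogonal projection onto $\operatorname{span}\{1,\omega_1,\omega_2\}$. Young's inequality gives
$$2\operatorname{Re}L(k)\ge A-C_0\Pi,$$
with $C_0$ independent of $k$. Put
$$\Pi_t=e^{it\hat k\cdot\omega}\,\Pi\, e^{-it\hat k\cdot\omega},\qquad Y=\int_0^R(1-t/R)\,\Pi_t\,dt.$$
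Integration by parts in $t$ gives

$$2\operatorname{Re}(Y\,i\hat k\cdot\omega)=\Pi-\frac1R\int_0^R\Pi_t\,dt\ge\Pi-\frac CR.$$

For the last inequality, use polar coordinates about $\hat k$, in which $d\omega=d(\hat k\cdot\omega)\,d\phi$. Plancherel's theorem gives $\int_{\mathbb R}|\langle\varphi,e^{-it\hat k\cdot\omega}h\rangle|^2dt\le C\|\varphi\|_\infty^2\|h\|^2$.

The operator $Y$ has a smooth kernel that depends smoothly on $(\Omega,\hat k)$. So $\Sigma'=1+(C_0+1)Y/|k|$ satisfies

$$2\operatorname{Re}(\Sigma'L)\ge A+\Pi-\frac CR-\frac{C_R}{|k|}(A+1).$$

This is coercive on $H^1$ if first $R$, and then $|k|$, is large. Properties 2 and 3 follow from the formula, because the identity part of $\Sigma'$ contributes no transport term to $\mathfrak a$. ∎

**Openness of (S).** The large-$k$ estimate is uniform under small $C^1$ changes of $\nu$. So are the finitely many coercive inequalities used for bounded $k$. The matrix $B$ varies continuously in $C^3_k$, and $\mathcal A$ remains symmetric. Hence $\operatorname{Re}(\mathsf sB)\ge c|k|^2$ also persists. These inequalities imply (S), so (S) is open in $\nu$.

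Now let $\Omega(t,x)$ be smooth on $[0,T]\times\mathbb T^3$. For an operator-valued symbol $\mathfrak b(x,k)$ put
$$\operatorname{Op}(\mathfrak b)g=\sum_{\eta\in\mathbb Z^3}e^{i\eta\cdot x}\,\mathfrak b(x,\varepsilon\eta)\,\hat g_\eta.$$
We evaluate $\Sigma$, $\mathcal L$ and $\mathfrak a$ at $\Omega(t,x)$, and write $\|\cdot\|_j$ for the norm of $L^2_xH^j_\omega$. Fix $c_*>0$ and let
$$w(t)=1+\varepsilon^{-1}e^{-c_*t/\varepsilon}.$$
Then $\int_0^Tw\,dt$ is bounded uniformly in $\varepsilon$.

**Proposition 4.2.** *For small $\varepsilon$ there are quadratic forms $\mathcal E_t(g)$, uniformly equivalent to $\|g\|_0^2$, with the following property. If $g\in L^2_tL^2_xH^1_\omega$ and $\partial_tg+\varepsilon^{-1}\operatorname{Op}(\mathcal L)g=\varphi\in L^2_tL^2_xH^{-1}_\omega$, then*

$$\frac d{dt}\mathcal E_t(g)\le Cw\|g\|_0^2+Cw^{-1}\|\varphi\|_{-1}^2.$$

*Proof.* The Fourier matrix of $\operatorname{Op}(\mathfrak b)$ is $\hat{\mathfrak b}_{\xi-\eta}(\varepsilon\eta)$. We use Schur's test repeatedly: a matrix with entries of norm at most $\delta(1+|\xi-\eta|)^{-4}$ has norm $O(\delta)$. Smoothness in $x$ supplies the required decay throughout. In particular, $\mathcal S=\operatorname{Re}\operatorname{Op}(\Sigma)$ and $\partial_t\mathcal S$ are uniformly bounded in the norms $\|\cdot\|_j$, $j=0,\pm1$.

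*Composition.* The matrix of $\mathcal S\operatorname{Op}(\mathcal L)-\operatorname{Op}(\Sigma\mathcal L)$ is

$$\sum_\zeta\Big[\tfrac12\hat\Sigma_{\xi-\zeta}(\varepsilon\zeta)+\tfrac12\hat\Sigma_{\xi-\zeta}(\varepsilon\xi)-\hat\Sigma_{\xi-\zeta}(\varepsilon\eta)\Big]\hat{\mathcal L}_{\zeta-\eta}(\varepsilon\eta).$$

Apply the mean value theorem to the bracket. The decay of $\nabla_k\Sigma$ compensates for the linear growth of $\mathcal L$ in $k$. So this operator is $O(\varepsilon)$ from $\|\cdot\|_1$ to $\|\cdot\|_{-1}$.

Moreover $\nabla_k(\Sigma\mathcal L)$ is bounded. Up to another such error, $\operatorname{Re}(\mathcal S\operatorname{Op}(\mathcal L))$ therefore has the matrix $\hat{\mathfrak a}_{\xi-\eta}(\varepsilon(\xi+\eta)/2)$.

*Positivity.* Let $\gamma(k)=(\pi\varepsilon)^{-3/4}e^{-|k|^2/2\varepsilon}$ and $D=-i\nabla_x$. The operator
$$\int\gamma(\varepsilon D-k)\,\mathfrak a(x,k)\,\gamma(\varepsilon D-k)\,dk$$
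is nonnegative. Its matrix is
$$e^{-\varepsilon|\xi-\eta|^2/4}\,(\hat{\mathfrak a}_{\xi-\eta}*\gamma^2)\big(\varepsilon(\xi+\eta)/2\big).$$
The function $\gamma^2$ is an even probability density of variance $O(\varepsilon)$. By property 3, this operator differs from the previous one by $O(\varepsilon)$. Thus
$$\operatorname{Re}\langle\mathcal Sg,\operatorname{Op}(\mathcal L)g\rangle_{L^2}\ge-C\varepsilon\|g\|_1^2.$$
The same argument for the Lipschitz symbol $\Sigma-c$ gives $\mathcal S\ge c-C\sqrt\varepsilon$.

*Energy.* We now have
$$\frac d{dt}\langle g,\mathcal Sg\rangle_{L^2}\le C\|g\|_1^2+C\|g\|_1\|\varphi\|_{-1}.$$
The elementary energy estimate is
$$\varepsilon\frac d{dt}\|g\|_0^2\le-d\|g\|_1^2+C\|g\|_0^2+2\varepsilon\|g\|_1\|\varphi\|_{-1}.$$
Set $\mathcal E_t(g)=\langle g,\mathcal Sg\rangle_{L^2}+\Lambda\varepsilon w\|g\|_0^2$, with $\Lambda$ a large constant. Since $w'\le0$, $w\ge1$ and $\varepsilon w\le2$, Young's inequality gives the claim.

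These computations are justified by truncating $g$ in $x$-frequency. The truncation commutes with $\omega\cdot\nabla_x$. Its commutator with the remaining terms, applied to $g$, tends to zero in $L^2_tL^2_xH^{-1}_\omega$. ∎

## 5. Approximate solutions

### 5.1. The initial layer

**Lemma 5.1.** *If $\nu$ is constant, every datum in Theorem 1 is admissible.*

*Proof.* Compare [FKM]. Put $j=j[\Phi]$ and $\Omega=j/|j|$. Then
$$\partial_s|j|=\nu\int(1-(\omega\cdot\Omega)^2)\Phi\,d\omega-2d|j|\ge-2d|j|.$$
So $j$ never vanishes. The drift and its $\omega$-derivatives are uniformly bounded, and mass is conserved. By parabolic regularity, $\Phi$ is global and bounded in every $H^r(\mathbb S^2)$.

The functional $d\int\Phi\log\Phi-\nu|j|$ is bounded below. Its derivative is $-4d^2\int M_\Omega|\nabla\sqrt{\Phi/M_\Omega}|^2$, which must therefore tend to zero along a sequence. A convergent subsequence has an equilibrium as its limit. ∎

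Call a smooth function of $(s,x,\omega)$ *tame* if each derivative grows at most polynomially in $s$. Call it *decaying* if all derivatives are $O(e^{-cs})$ for some $c>0$.

By interpolation, a tame function that is exponentially small in $L^\infty_xL^2_\omega$ is decaying. Suppose a tame function $U$ converges exponentially to $U_\infty$ in that norm. Applying the same fact to $U(s+1)-U(s)$ shows that $U_\infty$ is smooth and $U-U_\infty$ is decaying.

**Lemma 5.2.** *Let $f^{in}$ be admissible. Then $|j[\Phi]|\ge c>0$, and $\Phi-\Phi_\infty$ is decaying for a smooth local equilibrium $\Phi_\infty=\rho^{in}M_{\Omega^{in}}$.*

*Suppose also that $\partial_sU=DQ(\Phi)U+R$, with $U(0)$ smooth and $R$ decaying. Then $U-U_\infty$ is decaying for some smooth $U_\infty\in\ker DQ(\Phi_\infty)$.*

*Proof.* At an equilibrium $E=\rho M_\Omega$ we have $DQ(E)=-\mathcal L(\Omega,0)$. By (S1), $e^{sDQ(E)}=P+O(e^{-cs})$, where $P$ projects onto the tangent space of the equilibrium manifold.

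For small $g$, the nonlinear flow at a fixed time $s_0$ sends $E+g$ to
$$E+Pg+O(e^{-cs_0}\|g\|_{L^2})+O_{s_0}(\|g\|_{L^2}^2).$$
Take $s_0$ large. In a neighbourhood of the manifold, this map halves the distance to the manifold. It moves each point by at most a constant times that distance. So solutions entering the neighbourhood converge exponentially, with locally uniform constants. Admissibility, continuous dependence and compactness of $\mathbb T^3$ give exponential convergence of $\Phi$ in $L^\infty_xL^2_\omega$, and $|j[\Phi]|\ge c$.

It follows that $DQ(\Phi)-DQ(\Phi_\infty)=O(e^{-cs})$ as an operator $L^2\to H^{-1}$. Also, $e^{sDQ(\Phi_\infty)}-P=O(s^{-1/2}e^{-cs})$ as an operator $H^{-1}\to L^2$. By Duhamel's formula and Gronwall's inequality, the propagator of $DQ(\Phi)$ is uniformly bounded on $L^2$. The same formula then shows that $U$ converges exponentially in $L^\infty_xL^2_\omega$ to an element of the range of $P$.

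Each $x$-derivative of $\Phi$ or $U$ solves this linear equation, with a source built from lower derivatives and those of $R$. By induction and parabolic regularity in $\omega$, both functions are tame. The interpolation remark finishes the proof. ∎

### 5.2. The expansion

Let $(\rho,\Omega)$ be as in (b), and put $f_0=\rho M_\Omega$. The continuity equation keeps $\rho$ positive. Let $c_0>0$ be a lower bound for $|j[\Phi]|$ and $c_1\rho$. Modify $F(J)$ for $|J|<c_0/2$ so that it is smooth on $\mathbb R^3$.

**Proposition 5.3.** *There are smooth $f_n(t,x,\omega)$ and decaying $I_n(s,x,\omega)$, with $I_0=\Phi-\Phi_\infty$, such that the following holds. For each $n_0$, the function*

$$f_a=\sum_{n=0}^{n_0}\varepsilon^n\big(f_n(t)+I_n(t/\varepsilon)\big)$$

*satisfies $f_a(0)=f^{in}$. It solves (1) on $[0,T]$ up to an error that is $O(\varepsilon^{n_0+1})$ with all its $(x,\omega)$-derivatives. For small $\varepsilon$, $|J^\varepsilon[f_a]|\ge\frac34c_0$.*

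*Proof.* *Outer terms.* The flux $J^\varepsilon[f]$ is smooth in $\varepsilon$ and equals $j[f]+O(\varepsilon^2)$. At order $\varepsilon^{n+1}$, equation (1) reads

$$(\partial_t+\omega\cdot\nabla_x)f_n=DQ(f_0)f_{n+1}+q_{n+1}(f_0,\dots,f_n).\tag{16}$$

Here $q_1=0$. The function $f_n$ enters $q_{n+1}$ only through $\frac12D^2Q(f_0)[f_1,f_1]$ if $n=1$, and only through $D^2Q(f_0)[f_1,f_n]$ if $n\ge2$.

Let $P=P(\Omega,0)$. Equation (16) determines $(1-P)f_{n+1}$, provided that its image under $\ell_0$ holds. For $n=0$, this solvability condition is (2), by (5).

For $n\ge1$ it is an equation for $Pf_n$, and this equation is linear even when $n=1$. Indeed, differentiating $Q=0$ twice along the equilibrium manifold shows that $\ell_0D^2Q(f_0)$ vanishes on pairs of tangent vectors. By (5), the equation is a symmetric hyperbolic system on the bundle $\mathbb R\oplus\Omega^\perp$, with smooth coefficients. It has a smooth solution on all of $[0,T]$ for any smooth choice of $Pf_n(0)$.

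*Inner terms.* Put $s=t/\varepsilon$ and $U_0=\Phi$. For $n\ge1$ solve

$$\partial_sU_n+\omega\cdot\nabla_xU_{n-1}=DQ(U_0)U_n+q_n(U_0,\dots,U_{n-1}),\qquad U_n(0)=0.$$

The polynomials $p_n(s)=\sum_{j\le n}s^j\partial_t^jf_{n-j}(0)/j!$ satisfy the same differential equations, with $p_0=\Phi_\infty$. Set $I_n=U_n-p_n$.

Suppose that $I_0,\dots,I_{n-1}$ are decaying, and provisionally take $Pf_n(0)=0$. Then $\partial_sI_n-DQ(\Phi)I_n$ is decaying. By Lemma 5.2, $I_n$ tends to a smooth element of $\ker DQ(\Phi_\infty)$. Redefine $Pf_n(0)$ to be this element. This adds the same element to $p_n$, and so makes $I_n$ decaying. By induction all terms are constructed, and $f_a(0)=\sum\varepsilon^nU_n(0)=f^{in}$.

*Error.* Let $\mathcal R(f)$ be the difference of the two sides of (1). Let $f_o=\sum_{n\le n_0}\varepsilon^nf_n$. By (16), $\mathcal R(f_o)=O(\varepsilon^{n_0+1})$.

Regard $\mathcal R(f_a)-\mathcal R(f_o)$ as a function of $(\varepsilon,s)$ on $\{\varepsilon s\le T\}$. Each of its $\varepsilon$-derivatives is bounded by a polynomial in $s$ times $e^{-cs}$. Its Taylor coefficients at $\varepsilon=0$ vanish through order $n_0$, because $(U_n)$ and $(p_n)$ both solve the inner equations. Taylor's theorem gives the bound $O(\varepsilon^{n_0+1})$. The same argument applies to $(x,\omega)$-derivatives.

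Finally, $f_a=\Phi(t/\varepsilon)+o(1)$ for $t\le\sqrt\varepsilon$, and $f_a=f_0+o(1)$ for $t\ge\sqrt\varepsilon$. This gives the flux bound. ∎

## 6. Proof of Theorems 1 and 2

By Proposition 3.1, the openness of (S) and Lemma 5.1, it remains to prove (a) and (b) under (S) for admissible data. Part (a) is Lemma 5.2.

For (b), fix $m\ge2$ and $n_0\ge m+1$. With the modified $F$, the nonlinearity of (1) is locally Lipschitz from $H^m_xL^2_\omega$ to $H^m_xH^{-1}_\omega$. A contraction argument gives a unique local solution $f^\varepsilon$. It continues as long as its $H^m_xL^2_\omega$ norm stays bounded. It is nonnegative, because it solves a linear Fokker–Planck equation with bounded drift.

Put $g=f^\varepsilon-f_a$, so that $g(0)=0$. Define
$$[\![g]\!]^2=\sum_{|\alpha|\le m}\|(\varepsilon\partial_x)^\alpha g\|_0^2.$$
Rescaling the usual Sobolev inequalities gives
$$\|g\|_{L^\infty_xL^2_\omega}\le C\varepsilon^{-3/2}[\![g]\!],$$
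and product and composition estimates with the same factor $\varepsilon^{-3/2}$. Work on the maximal interval on which $[\![g]\!]\le\varepsilon^{5/2}$.

Write $J_0=j[f_0]$, $J_a=J^\varepsilon[f_a]$ and $J_g=J^\varepsilon[g]$. Then

$$\partial_tg+\varepsilon^{-1}\operatorname{Op}(\mathcal L)g=-\varepsilon^{-1}\nabla_\omega\cdot\mathcal N-\varepsilon^{-1}\mathcal R(f_a),$$

where

$$\mathcal N=g\big(F(J_a+J_g)-F(J_0)\big)+f_a\big(F(J_a+J_g)-F(J_a)\big)-f_0F'(J_0)J_g.$$

In the definition of $w$, let $c_*$ be the decay rate of $I_0$. Then $f_a-f_0$ and $J_a-J_0$ are $O(\varepsilon w)$ with all their $x$-derivatives. Hence

$$[\![\mathcal N]\!]\le C\big(\varepsilon w+\varepsilon^{-3/2}[\![g]\!]\big)[\![g]\!]\le C\varepsilon w[\![g]\!].$$

For $\beta\ne0$, the operator $\operatorname{Op}(\partial_x^\beta\mathcal L)$ contains neither $\Delta_\omega$ nor the transport term. It is therefore uniformly bounded from $\|\cdot\|_0$ to $\|\cdot\|_{-1}$. It follows that, for $|\alpha|\le m$,
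$$\big\|[(\varepsilon\partial_x)^\alpha,\varepsilon^{-1}\operatorname{Op}(\mathcal L)]g\big\|_{-1}\le C[\![g]\!].$$

Apply Proposition 4.2 to each $(\varepsilon\partial_x)^\alpha g$ and sum:

$$\frac d{dt}\sum_{|\alpha|\le m}\mathcal E_t\big((\varepsilon\partial_x)^\alpha g\big)\le Cw[\![g]\!]^2+C\varepsilon^{2n_0}.$$

Gronwall's inequality gives $[\![g]\!]\le C\varepsilon^{n_0}$. Since $n_0\ge3$, this improves the assumed bound for small $\varepsilon$. The solution therefore exists on $[0,T]$.

Moreover $|J^\varepsilon[f^\varepsilon]|>c_0/2$, so $f^\varepsilon$ is the unique solution of the unmodified equation. Finally,
$$\|f^\varepsilon-f_a\|_{H^m_xL^2_\omega}\le C\varepsilon^{n_0-m}.$$
This proves (b). Since $n_0$ is arbitrary, it also justifies the expansion to all orders. ∎

**Remark 6.1.** Take $f^{in}=\rho^{in}(x_3)M$, with $\rho^{in}>0$ nonconstant. Then $\Omega=e_3$ and $\rho=\rho^{in}(x_3-c_1t)$. By axial symmetry, (16) gives $A(f_1/M)=-(\mu-c_1)\partial_3\rho$. So for $t>0$,

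$$\int(\mu-c_1)f^\varepsilon\,d\omega=-\varepsilon\,\partial_3\rho\,\big\langle\mu-c_1,A^{-1}(\mu-c_1)\big\rangle+O(\varepsilon^2).$$

The inner product is positive, so the rate $\varepsilon$ is optimal. Restriction (3) fails for these solutions, because together with mass conservation it would force the left side to vanish.

## 7. Proof of Theorem 3

We show that the sound speed $\sqrt{c_1\lambda}$ can exceed the particle speed $1$. The coefficients (4) depend only on $\nu/d$, so we compute them with $d=1$.

**Choice of $\nu$.** For small $\eta>0$ let
$$M=\frac1{8\pi}+b_\eta(\mu).$$
Here $b_\eta\ge0$ is smooth, nondecreasing, supported in $\{\mu\ge1-\eta\}$, and has mass $\frac12$ on $\mathbb S^2$. This $M$ is the equilibrium for $\nu=M'/M\ge0$. As $\eta\to0$, we have $c_1\to\frac12$ and $\langle\omega_1^2\rangle\to\frac16$.

Use the variational formula
$$\langle\omega_1\psi_1\rangle=\sup_\varphi\big\langle2\omega_1\varphi-|\nabla\varphi|^2\big\rangle.$$
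Smooth functions vanishing near $e_3$ are dense in $H^1(\mathbb S^2)$. For each of them, $b_\eta$ does not contribute once $\eta$ is small. Approximating $\varphi=\omega_1/2$ gives
$$\liminf_{\eta\to0}\langle\omega_1\psi_1\rangle\ge\tfrac1{12}.$$

On the other hand, $\langle\omega_1^2\rangle=\langle A\omega_1,\psi_1\rangle=\langle(2+\nu\mu)\omega_1\psi_1\rangle$. Since $\nu$ is supported in $\{\mu\ge1-\eta\}$,

$$0<(1-\eta)\langle\nu\omega_1\psi_1\rangle\le\langle\omega_1^2\rangle-2\langle\omega_1\psi_1\rangle.$$

The upper limit of the right side is at most zero. Hence $\langle\nu\omega_1\psi_1\rangle\to0$ and $\lambda\to\infty$.

Fix $\eta$ with $c_1\lambda>1$. Adding a small positive constant to $\nu$ preserves this inequality and makes $\nu>0$.

**The hydrodynamic solution.** For solutions depending only on $(t,x_1)$, with $\Omega=(\sin\vartheta,0,\cos\vartheta)$, system (2) becomes

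$$\rho_t+c_1(\rho\sin\vartheta)_{x_1}=0,\qquad\vartheta_t+c_2\sin\vartheta\,\vartheta_{x_1}+\lambda\cos\vartheta\,\rho_{x_1}/\rho=0.$$

Near $(\rho,\vartheta)=(1,0)$ it is strictly hyperbolic. Its larger characteristic speed at that state is $\gamma_*=\sqrt{c_1\lambda}>1$.

Let $Y(a)$ be the integral curve through $Y(0)=(1,0)$ of the corresponding eigenvector field, and let $\gamma(a)$ be the speed along it. Then $(\rho,\vartheta)=Y(a)$ is a solution whenever $a_t+\gamma(a)a_{x_1}=0$.

Choose $a(0,\cdot)$ small, smooth, and nonzero exactly on $(-1,0)$ modulo $2\pi$. For small $t$ the solution is smooth. It satisfies $\rho M_\Omega\ne M$ exactly when $-1+\gamma_*t<x_1<\gamma_*t$.

**The kinetic solution.** Let $f^\varepsilon$ be any solution of (1) with datum $\rho M_\Omega|_{t=0}$, and put $g=f^\varepsilon-M$. The field $F$ is bounded, and $|F(J)-F(c_1e_3)|\le C|J-c_1e_3|$ for all $J\ne0$. Testing the equation with $g$ in the variable $\omega$ gives

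$$\partial_t\int g^2d\omega+\nabla_x\cdot\int\omega g^2d\omega\le\frac C\varepsilon\int g^2d\omega.$$

Integrate over the shrinking slab $\{t<x_1<2\pi-1-t\}$, on which $g$ vanishes initially. Since $|\omega_1|\le1$, the boundary terms have the favourable sign. By Gronwall's inequality, $f^\varepsilon=M$ on the slab.

For small $t$, the nonempty open region $\{t<x_1<\gamma_*t\}$ lies in the slab. There $f^\varepsilon=M$ for every $\varepsilon$, whereas $\rho M_\Omega\ne M$. So convergence in distributions fails on every interval $(0,T)$. ∎
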